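# Deciding whether counting can be eliminated from two-variable logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is decidable whether a formula of C², two-variable logic with counting, is equivalent to a formula of FO², two-variable logic with equality. This answers a question of Kuijer, Tan, Wolter and Zakharyaschev. The problem is coN2ExpTime-hard, and hence strictly harder than C²-validity. We also extend their undecidability theorem for separation to the case they left open, separators without inverse modalities.

## 1. Previous work and new results

As in [1], signatures consist of unary and binary predicates, input formulas have at most one free variable, and structures may be infinite. FO² includes equality, and C² adds the quantifiers ∃^{≥k}. For logics L ⊇ L′ there are three problems.

- **Definability:** is a given φ ∈ L equivalent to an L′-formula?
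- **Separation:** given φ, ψ ∈ L, is there χ ∈ L′ with φ ⊨ χ ⊨ ¬ψ? In *Craig separation*, χ may use only shared symbols.
- **Uniform separation:** does φ have a strongest L′-consequence, when infinitely many predicates are available?

ML is basic multimodal logic and GML is its graded extension. The superscripts i, n, u add inverse modalities, nominals and the universal modality.

The best previous results are due to Kuijer, Tan, Wolter and Zakharyaschev [1]. They prove that C²/FO²-separation is RE-complete. The same holds for GML^{i,n} and GML^{i,n,u}, provided the modal separator language has inverse modalities. They leave the case without inverses open.

They also show that definability of C²-formulas in *equality-free* FO² is coNExpTime-complete. For every pair in their classification except C²/FO², definability reduces in polynomial time to validity. They leave the decidability of C²/FO²-definability open. For later related work see [2, 3]. I know of no subsequent solution to either question.

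**Theorem A.** C²/FO²-definability is decidable, and a definition can be computed whenever one exists.

**Theorem B.** C²/FO²-definability is coN2ExpTime-hard, even for sentences whose only counting quantifier is ∃^{≥2}. The same holds for definability over finite structures and for uniform C²/FO²-separation.

C²-satisfiability is decidable [4] and NExpTime-complete [5]. By the nondeterministic time hierarchy theorem, none of the problems in Theorem B has a polynomial-time many-one reduction to C²-validity.

**Theorem C.** Separation and Craig separation are RE-complete for L ∈ {GML^{i,n}, GML^{i,n,u}} and L′ = ML^e, for every e ⊆ {i,n,u}. In particular, this holds for L′ = ML.

The proof of Theorem A gives no explicit complexity bound. The decidability of uniform C²/FO²-separation, and of definability over finite structures, is not settled here.

**Method.** Without equality one can replace every element by infinitely many copies, which makes counting trivial [1]. With equality this fails. An element with a unique FO²-type cannot be copied, and C² can force infinitely many such elements.

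We instead assign a *width* to counterexamples to definability. For each fixed width, the existence of a counterexample reduces to C²-satisfiability (§3). Every non-definable formula has a counterexample of finite width (§§4–5).

The second step uses generic predicates in the style of Chatzidakis and Pillay [6], a counting argument for "silent" edges as in [5], and a cyclic three-copy construction as in [7].

## 2. Templates and counterexamples

Fix φ(x) ∈ C² and work in its finite signature. Other predicates in a definition can be replaced by ⊥.

A *label* is a truth assignment to the atoms P(x) and R(x,x). A *colour* is a truth assignment to the atoms R(x,y) and R(y,x). Let Γ be the set of colours, and let τ⁻¹ be τ with x and y exchanged. A structure is a labelled set with a colour on each ordered pair of distinct elements.

### Templates

A **template** is a nonempty set of labelled vertices, each either *thin* or *fat*, together with sets c(u,v) ⊆ Γ such that:

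- c(v,u) = c(u,v)⁻¹;
- for u ≠ v, the set c(u,v) is nonempty, and it is a singleton if u or v is thin;
- c(u,u) = ∅ if u is thin.

It is **proper** if c(u,u) ≠ ∅ for every fat u. A fat vertex stands for infinitely many elements. A structure is a template with only thin vertices.

An *edge at u* is a pair (τ,v) with τ ∈ c(u,v). Its *weight* is 1 if v is thin and ∞ if v is fat.

### Types

Exchanging variables where necessary, write φ as a Boolean combination of atoms and formulas θ(x) = ∃^{≥k}y β(x,y). Each β is in turn a Boolean combination of atoms and smaller such formulas θ′(x), θ′(y). Let Θ be the finite set of quantified formulas that arise, and let κ ≥ 1 bound their thresholds k.

A **type** is a label together with a truth assignment to Θ. A type s determines a truth value for φ, and the value β(s) of β when x = y has type s. Two types and a colour determine the value β(s,τ,s′) when x ≠ y.

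A map t from vertices to types is *correct at u* if t(u) has the label of u and, for every θ = ∃^{≥k}y β in Θ,

$$
\theta\text{ is true in }t(u)\iff [\beta(t(u))]+\sum_{\substack{(\tau,v)\text{ an edge at }u\\ \beta(t(u),\tau,t(v))}}\operatorname{weight}(\tau,v)\ \ge\ k. \tag{1}
$$

Here [·] is 1 for true and 0 for false. By induction on quantifier depth, each template has exactly one everywhere correct map, its **typing**. On structures this is the usual semantics. Repeating an edge of infinite weight does not affect (1).

A type s **tolerates** (τ,s′) if every ∃^{≥k}y β in Θ for which β(s,τ,s′) holds is true in s. Two facts follow directly from (1).

**(T1)** If t is correct at u, and the τ-edges from u to vertices of type s′ have total weight at least κ, then t(u) tolerates (τ,s′).

**(T2)** Correctness at u is preserved by adding edges (τ,v) such that t(u) tolerates (τ,t(v)).

### Counterexamples

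A **match** between templates T₁ and T₂ is a pair of surjections hᵢ: Tᵢ → I with two properties, both uniform in i:

- the label of u ∈ Tᵢ depends only on p = hᵢ(u);
- for q ∈ I, the set ⋃{c(u,v) : hᵢ(v) = q} depends only on (p,q). We call it E(p,q).

A **counterexample** consists of two proper templates, a match, and vertices oᵢ ∈ Tᵢ with h₁(o₁) = h₂(o₂) whose types disagree on φ. Its **width** is the supremum of the numbers of *thin* vertices in the fibres hᵢ⁻¹(p). The set I and the number of fat vertices are unrestricted.

**Lemma 1.** If φ has a counterexample, it is not FO²-definable. If φ is not FO²-definable, it has a counterexample consisting of two structures.

*Proof.* Realise a proper template as a structure by replacing each fat vertex by a countably infinite set. Colour the pairs over (u,v) from c(u,v). When v is fat, do this so that each element over u has infinitely many τ-neighbours over v, for each τ ∈ c(u,v). For each pair {u,v} separately, including u = v, a random colouring does this with probability one. By (1), every element has the type of its vertex.

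Given a match, elements of the two realisations over the same p ∈ I satisfy the same FO²-formulas. This follows by induction, because such an element has a distinct τ-neighbour over q exactly when τ ∈ E(p,q). This proves the first statement.

If φ is not definable, compactness gives pointed structures (Aᵢ,oᵢ) that agree on FO² and disagree on φ. Take them ω-saturated, and let hᵢ(u) be the set of FO²-formulas true at u. By saturation the two maps have the same image. Also, u has a τ-neighbour over q exactly when it satisfies ∃y(x ≠ y ∧ τ(x,y) ∧ χ(y)) for all χ ∈ q. This depends only on hᵢ(u), so the maps form a match. ∎

## 3. Detecting counterexamples of a given width

**Lemma 2.** Given φ and r, one can decide whether φ has a counterexample of width at most r.

*Proof.* We describe counterexamples by finitely much data for each pair of fibres.

A *scheme* on a nonempty set I consists of the following data for each of two sides. Throughout, p = q is allowed, and reversing a pair inverts its colours.

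- For each p ∈ I: a list of at most r thin vertices, each with a type, and a set F(p) of "fat" types. The list and the set are not both empty.
- A colour for each ordered pair of distinct thin vertices.
- For s ∈ F(p) and s′ ∈ F(q): a nonempty set C(p,s,q,s′) ⊆ Γ.
- For s ∈ F(p) and q ∈ I: a nonempty set P(p,s,q) of *patterns*. A pattern is a function from the thin vertices over q to Γ.

A thin vertex v over q has its given edges of weight 1 to the other thin vertices. For each p, each s ∈ F(p) and each π ∈ P(p,s,q), it also has an edge towards p of weight ∞, colour π(v)⁻¹ and target type s.

A *row* for (p,s), where s ∈ F(p), is a choice of ρ(q) ∈ P(p,s,q) for every q. It has edges of weight 1 to the thin vertices, coloured according to ρ. For each q, each s′ ∈ F(q) and each τ ∈ C(p,s,q,s′), it also has a τ-edge of weight ∞ and target type s′. The row is *good* if s satisfies (1) for these edges.

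The scheme is *valid* if the following hold.

- **(S1)** The type of each thin vertex satisfies (1).
- **(S2)** For every π ∈ P(p,s,q), some good row ρ for (p,s) has ρ(q) = π.
- **(S3)** All types over p, on both sides, have the same label. There are sets E(p,q), common to both sides, such that every thin vertex over p has exactly the colours E(p,q) towards q. Moreover, for all s ∈ F(p) and π ∈ P(p,s,q),
 $$\operatorname{ran}\pi\ \cup\bigcup_{s'\in F(q)}C(p,s,q,s')=E(p,q).$$
- **(S4)** Over some p, a type on side 1 and a type on side 2 disagree on φ.

*A valid scheme gives a counterexample.* On each side, keep the thin vertices and take a fat vertex (p,s,ρ) for every good row. Colour its pairs with thin vertices by ρ. Use the sets C between fat vertices, including loops. These templates are proper.

By (S2), all fat types and all patterns are represented. So the edges are those listed above, up to repetitions of infinite weight, and the assigned types form the typing. Conditions (S3) and (S4) give a counterexample of width at most r.

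*A counterexample gives a valid scheme.* Keep its thin vertices. Let F(p), P(p,s,q) and C(p,s,q,s′) collect the types, patterns and colours that actually occur at the corresponding fat vertices. Conditions (S1) and (S4) are immediate.

The row of an actual fat vertex u of type s has all the edges of u, and possibly more edges of infinite weight. Each extra edge occurs at some vertex of type s, so it is tolerated by (T1). The row is therefore good by (T2), which proves (S2). The extra colours towards q already belong to E(p,q), which proves (S3).

*Validity is expressible in C².* The data over a single index, and over a pair of indices, range over computable finite sets. Encode them by unary and binary predicates on I. Well-formedness, (S3) and (S4) are then expressible in FO².

Let the *description* of (p,q) be all the data involving only p and q. Let n(p,e) count the q ≠ p for which this description is e. Condition (S1) at p is determined by the data at p and the numbers min(n(p,e),κ).

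Given the data at p, whether a row for (p,s) is good depends only on ρ(p) and the numbers

$$\min\bigl(\kappa,\ |\{q\ne p:(p,q)\text{ has description }e,\ \rho(q)=\pi\}|\bigr).$$

Put N = κ|Γ|^r. Fix e, and view these numbers as a vector indexed by the allowed patterns π. If n(p,e) ≥ N, the attainable vectors are exactly those with some entry equal to κ. Indices q with the same description are interchangeable. Hence (S2) at p is a computable function of the data at p and the numbers min(n(p,e),N).

These numbers can be specified in C². So we can compute a C²-sentence whose models are the valid schemes, and test it for satisfiability. ∎

## 4. The fattening lemma

We use two ways of turning a structure A into a template. Both keep the colours between distinct elements.

- For a partial function ℓ: A → Γ, the proper template **A^ℓ** makes each u ∈ dom ℓ fat, with c(u,u) = {ℓ(u), ℓ(u)⁻¹}.
- For X ⊆ A, the template **A[X]** makes the elements of X fat and adds no loops.

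By (1), their typings are uniformly first-order definable in (A,ℓ) and (A,X), where ℓ is coded by unary predicates.

Add a constant o to the signature, and enumerate the first-order formulas with one free variable as ξ₁, ξ₂, …. An **(n,τ)-clique** is a sequence of distinct elements u₁,…,uₙ that agree on ξ₁,…,ξₙ and in which (uⱼ,uₖ) has colour τ whenever j < k.

Call ℓ **n-safe** if every u ∈ dom ℓ belongs to an (n,ℓ(u))-clique. This is a first-order property of (A,o,ℓ), and (n+1)-safety implies n-safety.

**Lemma 3.** Suppose φ has no counterexample of width at most 3. Then there is n such that, for every (A,o) and every n-safe ℓ, the templates A and A^ℓ agree on φ at o.

*Proof.* Suppose not. By compactness there is an ℵ₁-saturated (H₀,o,ℓ) such that ℓ is n-safe for every n, while H₀ and H₀^ℓ disagree on φ at o.

Unless stated otherwise, "elementary" and the algebraic closure acl refer to the language with o but without ℓ. Safety implies that dom ℓ is disjoint from acl(∅).

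We use strong elementary amalgamation [8, §6.4]:

> If C ⊆ D ⊆ M and C is algebraically closed in M, there is an elementary map f from D into an elementary extension of M that fixes C pointwise and sends D∖C outside M.

If M carries extra predicates, the extension can be chosen elementary for these too, by taking a sufficiently saturated extension of the expanded structure.

### Step 1. Two generic sets

We build a chain H₀ ≼ H₁ ≼ … that is elementary and ℵ₁-saturated also for ℓ. We also build sets Yₙ ⊆ Hₙ∖H₀ with Yₙ₊₁ ∩ Hₙ = Yₙ.

At stage n, repeated amalgamation provides the maps below. Outside the parts they are required to fix, their images are pairwise disjoint and disjoint from Hₙ.

- For all finite tuples ā, b̄ from Hₙ and all S ⊆ acl(āb̄)∖acl(ā), take an elementary map f on acl(āb̄) fixing acl(ā) pointwise. Put f(S) into Yₙ₊₁.
- Take a map gₙ: Hₙ → Hₙ₊₁ that fixes H₀ pointwise and is elementary also for ℓ. Put gₙ(Yₙ) into Yₙ₊₁.

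Add no other new elements to Yₙ₊₁. Let H and Y be the unions, and put

$$X_0=Y,\qquad X_1=Y\cup(H_0\cap\operatorname{dom}\ell).$$

Each Xᵢ avoids acl(∅). Each is also **rich**: for all finite ā, b̄ and all S ⊆ acl(āb̄)∖acl(ā), some elementary map f on acl(āb̄) fixes acl(ā) pointwise and satisfies

$$f(d)\in X_i\iff d\in S\qquad\text{for all }d\in\operatorname{acl}(\bar a\bar b)\setminus\operatorname{acl}(\bar a).$$

### Step 2. H[X₀] and H[X₁] agree on φ at o

For i, j ∈ {0,1}, consider the elementary bijections f: acl(ā) → acl(ā′), with ā finite and f(ā) = ā′, such that d ∈ Xᵢ ⇔ f(d) ∈ Xⱼ. They form a back-and-forth system between (H,Xᵢ) and (H,Xⱼ).

Indeed, let b ∈ H. The countable set acl(ā′) lies in some Hₙ. By saturation, f extends to an elementary bijection f′: acl(āb) → acl(ā′b′). Apply richness of Xⱼ to ā′, b′ and the f′-image of Xᵢ ∩ (acl(āb)∖acl(ā)). Composing the resulting map with f′ gives the required extension. The other direction is symmetric.

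The identity on acl(∅) belongs to the system. So (H,X₀) ≡ (H,X₁), which proves the claim of this step. Taking i = j also gives:

**(∗)** If an elementary map on acl(u) preserves membership and non-membership in Xᵢ, then u and its image have the same type in H[Xᵢ].

It remains to show that H agrees with H[X₀], and H^ℓ with H[X₁], on φ at o. Then H and H^ℓ agree, contradicting (H₀,ℓ) ≼ (H,ℓ).

We treat the two cases together. Fix i. Let T = H if i = 0 and T = H^ℓ if i = 1, and let T′ = H[Xᵢ]. Write t and t′ for their typings. Note that T and T′ have the same fat vertices inside H₀.

### Step 3. Edges that can be added

Call τ *silent for (u,v)* if t(u) tolerates (τ,t(v)), t(v) tolerates (τ⁻¹,t(u)), and the same holds for t′.

**(a)** *If w ∈ H₀ and v ∉ H₀, the edge from w to v is tolerated at w in both typings.*

For large n, the elements gₙ(v) are defined and pairwise distinct. They have the same colours to H₀ as v. They have the same t-type by elementarity, and the same t′-type by (∗). Apply (T1).

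**(b)** *Every pair (u,v) of elements outside H₀ has a silent colour, even if u = v.*

By the proof of (a), for every m there are disjoint m-element sets U and V whose members have the same two types as u and v, respectively. Suppose no colour is silent. Then each of the m² pairs in U×V gives an edge that is not tolerated at one end, in one of the typings. By (T1), each of the 2m vertices accounts for fewer than 2κ|Γ| such pairs. Thus m² < 4mκ|Γ|, which fails for large m.

**(c)** *If u ∈ dom ℓ and τ = ℓ(u), then t′(u) tolerates both (τ,t′(u)) and (τ⁻¹,t′(u)).*

Enumerate acl(u) without repetitions as ē = (e_α), starting with u. By safety and compactness, some elementary extension contains distinct realisations u₁, u₂, … of the first-order type of u such that (uⱼ,uₖ) has colour τ for j < k. Extend each uⱼ to a realisation ēⱼ of the first-order type of ē. By Ramsey's theorem and compactness we may take the sequence (ēⱼ) to be indiscernible. By saturation we may take it inside H₀.

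These tuples can overlap only in equal coordinates. For if e_{j,α} = e_{k,α′} with j < k, indiscernibility gives

$$e_{2,\alpha'}=e_{1,\alpha}=e_{3,\alpha'}=e_{2,\alpha},$$

so α = α′. Hence the set

$$S=\{e_{j,\alpha}:j\le 2\kappa+1,\ e_\alpha\in X_i\}$$

induces on each of ē₁,…,ē_{2κ+1} the same pattern that Xᵢ induces on ē. It avoids acl(∅), because Xᵢ does.

Apply richness to S, with ā empty and b̄ = (u₁,…,u_{2κ+1}). By (∗), the images of these elements all have t′-type t′(u). Now (T1), applied at the middle image, proves (c).

### Step 4. Three sheets

Choose a silent colour δ(u,v) for all u, v ∈ H∖H₀. If such a u is fat in T, choose δ(u,u) = ℓ(u). This colour is silent by (T1) in T and by (c).

Consider the set

$$H_0\ \cup\ \bigl((H\setminus H_0)\times\mathbb Z/3\bigr)$$

with its projection onto H. Label and colour the union of H₀ with each single sheet as in H. Give the pair ((u,j),(v,j+1)) the colour δ(u,v).

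Define two proper templates on this set. In the first, a vertex is fat if its projection is fat in T. In the second, it is fat if its projection is fat in T′. In both, a fat vertex (u,j) has loop colours δ(u,u)^{±1}, and a fat vertex w ∈ H₀ has loop colours ℓ(w)^{±1}.

Each vertex has a copy of the edges of its projection in T or T′, respectively. All its other edges are tolerated:

- edges from H₀ into the two extra sheets, by (a);
- edges between sheets, by silence;
- the new loops in the second template, by silence or by (c).

By (T2), the two typings are the lifts of t and t′.

The two projections form a match. For distinct u, v ∉ H₀, the colours from (u,j) to the fibre of v are

$$c(u,v)\cup\{\delta(u,v),\ \delta(v,u)^{-1}\}.$$

The colours from (u,j) to its own fibre are δ(u,u)^{±1}, whether or not it is fat. If either endpoint is in H₀, the colours are those of T. None of these sets depends on j or on the choice of template.

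Each fibre has at most three vertices. By hypothesis this match is not a counterexample, so t(o) and t′(o) agree on φ. ∎

## 5. Proof of Theorem A

**Proposition 4.** A C²-formula is not FO²-definable if and only if it has a counterexample of finite width.

*Proof.* The "if" direction is Lemma 1. Suppose φ is not definable. If it has a counterexample of width at most 3, we are done. Otherwise take n ≥ 2 as in Lemma 3. By Lemma 1, take a counterexample (Aᵢ,oᵢ,hᵢ), i = 1,2, consisting of structures.

In each (Aᵢ,oᵢ), choose a maximal family of pairwise disjoint (n,τ)-cliques, each contained in a fibre of hᵢ. The colour τ may vary between cliques. For a covered element u, let ℓᵢ(u) be the colour of its clique. Then ℓᵢ is n-safe, so fattening by ℓᵢ preserves the value of φ at oᵢ.

The new loop colours over p already occur between distinct elements of that fibre, so they belong to E(p,p). Thus h₁ and h₂ still form a match.

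The uncovered elements of a fibre fall into at most 2ⁿ classes according to ξ₁,…,ξₙ. By maximality, no class contains an (n,τ)-clique. Order each class linearly and colour its increasing pairs. Ramsey's theorem then bounds its size in terms of n and |Γ| alone. So the new counterexample has finite width. ∎

The algorithm enumerates the FO²-formulas χ₁(x), χ₂(x), … in the signature of φ. In round r it makes two tests:

1. Is φ equivalent to χᵣ? This is a C²-validity test. If so, it outputs χᵣ.
2. Does φ have a counterexample of width at most r? This is decidable by Lemma 2. If so, it outputs "not definable".

By Proposition 4 the algorithm terminates with the correct answer. ∎

The argument does not extend to the undecidable separation problem. The intermediate templates in Lemma 3 must satisfy φ or ¬φ, but they need not satisfy either of two merely disjoint formulas.

## 6. Proof of Theorem B

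We reduce from the following N2ExpTime-hard problem [9, §6.1]. The input is a finite set of tiles, horizontal and vertical compatibility relations, and a word of n ≥ 1 tiles. The question is whether the torus of side 2^{2^n} has a tiling in which the word occurs in consecutive cells of a row.

We use two known ideas. Exponentially many indistinguishable trees each check one position, as in Jung and Wolter [10]. Predicates are hidden by counting, as in [1]. Our sentence will have only finite models, and will be definable exactly when there is no tiling.

### The sentence

Put m = 2^{n+1}. A word w ∈ {0,1}^m encodes a cell: its two halves are the coordinates, least significant bit first. Write w^→ and w^↑ for the neighbouring cells.

There are n+4 *hidden bits*. Of these, n+1 encode an *index* in {0,…,m−1}, and the other three are b, b^→ and b^↑. For each hidden bit B there is a unary predicate D_B, whose elements we call *anchors*. We let B(x) abbreviate

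$$\exists^{\ge2}y\,(S(x,y)\wedge D_B(y)).$$

Elements that are not anchors are *nodes*. Ordinary unary predicates give each node a depth in {0,…,m}, written in binary, and a carry bit. *Roots* have depth 0. *Leaves* have depth m and carry exactly one tile. The sentence φ states the following.

1. The sets D_B are disjoint. For each B, a relation J_B is a bijection from the roots onto D_B.
2. There is a root, and distinct roots have distinct indices. Flipping any one bit of the index of a root gives the index of a root.
3. Relations L₀ and L₁ are injective functions defined on the non-leaf nodes. Their ranges partition the non-root nodes. They preserve the index and increase the depth by one.

These conditions identify the nodes with the pairs (w,i), where w ∈ {0,1}^{≤m} is an *address* and i ∈ ℤ/m is the index. In particular, all models have the same finite size.

4. A relation G consists of the pairs ((0,i),(1,i+1)). A relation G′ consists of the pairs ((00,i),(01,γ(i))), where γ transposes 0 and 1.
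5. The carry is 1 at depths 0 and m/2. Any other node has carry 1 exactly when it is the L₁-child of a node with carry 1.
6. Let y be the L_e-child of x, and let i be their index. If the depth of x differs from i, then y inherits b, b^→ and b^↑ from x. Otherwise
 $$b(y)=e,\qquad b^\to(y)=e\oplus[\mathrm{carry}(x)\wedge i<m/2],\qquad b^\uparrow(y)=e\oplus[\mathrm{carry}(x)\wedge i\ge m/2].$$

So at a leaf (w,i), these three bits are bit i of w, w^→ and w^↑, counting positions from 0.

7. Every leaf x has an R_→-successor. Each such successor y is a leaf with the same index and a horizontally compatible tile, and b(y) = b^→(x). The same holds for R_↑, with b^↑ and vertical compatibility.
8. Some R_→-path of leaves carries the input word.

With the usual formulas for binary counters, φ is computable in polynomial time. It needs only ∃ and ∃^{≥2}.

**Claim.** A tiling exists if and only if some model of φ has two distinct elements satisfying the same FO²-formulas.

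*Proof.* Suppose a model has two such *equivalent* elements. Addresses and anchor sorts are FO²-definable. The injective partial functions L_e, J_B, G and G′ preserve and reflect equivalence.

Write i ≈ j if the roots with indices i and j are equivalent. Then ≈ is not the identity. Also, for every w, the nodes (w,i) and (w,j) are equivalent exactly when i ≈ j. By condition 4, ≈ is invariant under i ↦ i+1 and under γ. These generate the symmetric group, so ≈ is total.

The tile at a leaf (w,i) therefore depends only on w. Let (w′,i) be an R_→-successor of (w,i). Having an R_→-successor with address w′ is an FO²-property, so every (w,j) has one. That successor has index j, and condition 7 says that w′ and w^→ agree in bit j. Hence w′ = w^→. The vertical case is the same, so the leaves define a tiling containing the input word.

Conversely, given a tiling, build the m trees with the prescribed labels and with G and G′. Join each leaf (w,i) to (w^→,i) by R_→ and to (w^↑,i) by R_↑. Take anchors (B,i) for i ∈ ℤ/m, and let J_B join root i to (B,i). Let S join each node (w,i) to (B,i+1), and also to (B,i+2) exactly when B is to hold at (w,i). Add no other edges. This is a model of φ.

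Partition it into blocks of size m, by address or by anchor sort. Labels are constant on blocks, and the colours are as follows.

- No relation holds inside a block or between two anchor blocks.
- Between two node blocks, the related pairs, if any, form a perfect matching of one colour.
- Between a node block and an anchor block, the colour depends only on the difference of indices, with one exception. A pair with difference 2 has the colour of difference 1 or that of difference 3. These differences are distinct because m ≥ 4.

So the block map is a match of the model with itself. By the proof of Lemma 1, the elements of each block are equivalent. ∎

### Completing the reduction

Suppose there is no tiling. In any model A of φ, each element a is then defined by an FO²-formula χ_a(x), since A is finite. FO² can say that these formulas define singletons that partition the domain, with the labels and colours of A. This characterises A up to isomorphism. There are finitely many models up to isomorphism, so φ is FO²-definable. The definition also works over finite structures and is a uniform separator.

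Suppose there is a tiling. Make every element of the model constructed above fat, using as loop the colour in which no relation holds. The block map is a match between the model and this template. Hence every FO²-sentence true in that finite model also has an infinite model.

Let N exceed the size of the models of φ. Let η be the FO²-sentence saying that N fresh unary predicates are nonempty and pairwise disjoint. Then φ ⊨ ¬η. But if an FO²-sentence χ holds in all models of φ, and the predicates are fresh for χ, then χ ∧ η is satisfiable. So φ has no uniform separator and no definition. By the finite model property of FO² [7], χ ∧ η even has a finite model. So φ has no definition over finite structures either. ∎

## 7. Proof of Theorem C

We adapt the encoding in [1, §IV], which represents a register value v by 2^v elements of a layer. The change is to direct the edges *backwards in time*. Combined with a spy point [11], this lets a forward bisimulation control whole layers.

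A two-register machine has finitely many transitions (q,op,q′), where op is inc_j, dec_j or zero_j and j ∈ {0,1}. The operation dec_j requires a positive value, and zero_j requires the value zero. It is RE-complete to decide that a machine has no infinite run from (q₀,0,0) [12].

Use a nominal c, relations U, R, S₁, S₂, a variable Start, and one variable for each transition. Both formulas φ and ψ contain the conjunct

$$c\wedge\Box_U(\Box_R\Diamond_{U^-}c\wedge\Box_{R^-}\Diamond_{U^-}c).$$

Thus the set W of U-successors of c is closed under R in both directions. If xRy, call y a *parent* of x and x a *child* of y. All the conditions below concern W and are directly expressible in GML^{i,n}.

The formula φ says:

- Exactly one element satisfies Start. It has no parent, and its transition leaves q₀.
- Every element carries exactly one transition, and has at most one parent and exactly one child. The child's transition begins in the state where the element's transition ends.

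For ψ, an element is in *register 1* if it has at least two S₁-successors, and in *register 0* otherwise. It is *marked* if it has at least two S₂-successors. The formula ψ says:

- Each register contains exactly one Start element. Parents and children lie in the same register.
- Every element has at most one marked child. Every marked non-Start element has a marked parent.
- An element of register j carrying a transition with operation op has exactly α children, each with exactly β parents. Here (α,β) is (2,1) if op = inc_j, (1,2) if op = dec_j, and (1,1) otherwise. If op = zero_j, the element is marked.

**An infinite run excludes ML^{i,n,u}-separators.** For φ, take a chain x₀, x₁, … carrying the transitions of the run. For ψ, take layers in which register j has 2^v elements when its value is v. All elements of layer t carry transition t. Connect consecutive layers as prescribed, and mark one path in each register. In both models add the point c, and give each element of W one or two private S₁- and S₂-successors as needed.

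Relate c to c, relate x_t to every element of layer t, and relate their S_k-successors accordingly. This is a global two-way bisimulation that respects c. Interpret any further predicates as empty and any further nominals as c. Then no ML^{i,n,u}-formula separates φ and ψ.

**If there is no ML-separator, there is an infinite run.** By the compactness criterion of [1, §III], non-separability gives pointed models A of φ and B of ψ that are bisimilar in the ordinary forward sense. Because of U, every element of W_B is bisimilar to an element of W_A.

Let x₀ be the Start element of W_A, and let x_{t+1} be the child of x_t. Then x_t is the only element of W_A with an R-path of length t to Start. Let Z_t be the set of elements of W_B bisimilar to x_t. These sets have three properties:

- Z₀ consists of the two Start elements.
- Every element of Z_{t+1} has a parent, and all its parents lie in Z_t. This holds because x_t is the only parent of x_{t+1}.
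- Every child y of an element of Z_t lies in Z_{t+1}. Indeed, y has an R-path of length t+1 to Start, so its bisimilar partner in W_A is x_{t+1}.

All elements of Z_t carry the transition of x_t. Let n_j(t) count the elements of register j in Z_t. Then n_j(0) = 1, and counting parent–child pairs gives α·n_j(t) = β·n_j(t+1). By induction, each register has at most one marked element in each Z_t.

Suppose the first t transitions form a run ending with values v_j, and n_j(t) = 2^{v_j}. If the next operation is dec_j, then n_j(t) is even, so v_j > 0. If it is zero_j, all n_j(t) elements are marked, so v_j = 0. The next transition is therefore legal, and the counting identity preserves the invariant. Hence the run is infinite.

So for every L′ in Theorem C, a separator exists exactly when there is no infinite run. Adding tautologies gives φ and ψ the same signature, which covers Craig separation. Both problems are in RE, since candidate separators can be enumerated and checked. ∎

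## References

1. L. Kuijer, T. Tan, F. Wolter, M. Zakharyaschev. Separation and definability in fragments of two-variable first-order logic with counting. *LICS 2025*, 329–343. arXiv:2504.20491.
2. A. Kurucz, F. Wolter, M. Zakharyaschev. From interpolating formulas to separating languages and back again. arXiv:2508.12805.
3. J. C. Jung, J. Kołodziejski, F. Wolter. Computation and size of interpolants for hybrid modal logics. *LICS 2026*. arXiv:2602.15821.
4. E. Grädel, M. Otto, E. Rosen. Two-variable logic with counting is decidable. *LICS 1997*. Independently: L. Pacholski, W. Szwast, L. Tendera. Complexity of two-variable logic with counting. *LICS 1997*.
5. I. Pratt-Hartmann. Complexity of the two-variable fragment with counting quantifiers. *J. Logic Lang. Inform.* 14 (2005).
6. Z. Chatzidakis, A. Pillay. Generic structures and simple theories. *Ann. Pure Appl. Logic* 95 (1998).
7. E. Grädel, P. Kolaitis, M. Vardi. On the decision problem for two-variable first-order logic. *Bull. Symbolic Logic* 3 (1997).
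8. W. Hodges. *Model Theory*. Cambridge University Press, 1993.
9. E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.
10. J. C. Jung, F. Wolter. Living without Beth and Craig: definitions and interpolants in the guarded and two-variable fragments. *LICS 2021*.
11. P. Blackburn, J. Seligman. Hybrid languages. *J. Logic Lang. Inform.* 4 (1995).
12. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
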